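\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\begin{document}

\begin{center}
{\Large\bf Monodromy of Clifford and Chekanov tori by elementary means}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Yau's theorem on the Hamiltonian monodromy of the Clifford and Chekanov tori in $\R^4$. A twist in the monodromy, combined with dilations, would make nearby tori displaceable with arbitrarily small energy. A finite-dimensional saddle point argument rules this out.
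\end{abstract}

\section{Introduction}

This note is about the symmetries of monotone Lagrangian tori in the standard symplectic $\R^4$. The {\em Hamiltonian monodromy group} $\cH_L$ of such a torus $L$ consists of the automorphisms of $H_1(L,\Z)$ induced by compactly supported Hamiltonian diffeomorphisms that preserve $L$.

Yau \cite{Y} extracted two numbers from this group. Let $\mu$ be the Maslov class, and choose a basis $\gamma,\sigma$ of $H_1(L,\Z)$ with $\mu(\gamma)>0$ and $\mu(\sigma)=0$. The {\em twist number} $t(L)$ is the least $k>0$ for which $\cH_L$ contains the twist $\gamma\mapsto\gamma+k\sigma$, $\sigma\mapsto\sigma$. The {\em spectrum} $s(L)$ is the least value of $|\mu(\eta_f)|/\mu(\gamma)$, where $f\in\cH_L$ has order $2$ and $\eta_f$ generates the group of classes fixed by $f$. Each number is $0$ if $\cH_L$ has no element of the required kind.

We reprove her theorem on the Clifford torus $T_{b,b}$ and the Chekanov torus $T'_{0,b}$, whose definitions are recalled in Section \ref{examples}.

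\begin{theo}[Yau]\label{main}
For every $b>0$, the Hamiltonian monodromy groups of $T_{b,b}$ and $T'_{0,b}$ are both isomorphic to $\Z_2$, and
\[
t(T_{b,b})=t(T'_{0,b})=0,\qquad s(T_{b,b})=2,\qquad s(T'_{0,b})=1.
\]
In particular, no Hamiltonian isotopy of $\R^4$ carries $T_{b,b}$ to $T'_{0,b}$.
\end{theo}

The difficulty lies in excluding twists, and two methods are known. The first is due to Chekanov \cite{C1}, who distinguished the tori and studied their monodromy by evaluating Ekeland--Hofer capacities on nearby tori. Yau's proof quotes his classification of product tori, together with the fact that most neighbors of $T'_{0,b}$ are Hamiltonian isotopic to product tori. The later version of this method, due to Chekanov--Schlenk \cite{CS} and applied to monodromy by Brendel \cite{Br}, relies on the exact displacement energy of product tori. The second method counts holomorphic discs, as in Eliashberg--Polterovich \cite{EP}. Using such counts and Floer cohomology, Augustynowicz, Smith and Wornbard \cite[Theorem 3]{ASW} proved that $|\cH_L|\le2$ for every monotone torus in $\R^4$.

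We keep the idea of looking at the displacement energy of nearby tori, but we neither compute this energy nor identify the tori. A dilation argument shows that {\em any} uniform positive lower bound excludes twists, and so crude a bound can be proved from scratch in about a page. No holomorphic curves, Floer theory, capacities or classification results are used. Beyond calculus and basic facts on plane curves, we need only action-angle coordinates and the fact that a sphere is not contractible.

The lower bound itself is not new: for much more general results see Bolle \cite{Bo} and Chekanov \cite{C2}. Our proof of it uses Rabinowitz's functional \cite{R1}, with several Lagrange multipliers as in Kang \cite{K}. The splitting of time and the estimate in Step 1 come from Cieliebak--Frauenfelder \cite{CF} and Albers--Frauenfelder \cite{AF}. In place of their Floer theory we use Fourier truncation and the saddle point argument of Rabinowitz \cite{R1,R2}. What we add is this shortcut and the dilation argument.

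Section \ref{general} proves the lower bound and excludes twists for tori that are fibers of integrable systems. Section \ref{examples} shows that both tori in Theorem \ref{main} are such fibers, and finds an involution of each.

\section{Hamiltonian monodromy of integrable tori}\label{general}

Identify $\R^4$ with $\C^2$, with its real inner product $\langle\cdot,\cdot\rangle$. Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda$. The Hamiltonian vector field of a function $H$ is $i\nabla H$, and $\phi_H$ denotes its time one map. For $\Lambda\subset\R^4$ we use a time-independent variant of Hofer's displacement energy \cite{H}:
\[
e(\Lambda):=\inf\{\max|H| \mid H\in C^\infty_c(\R^4),\ \phi_H(\Lambda)\cap\Lambda=\emptyset\}.
\]
Cutting off a linear function shows that $e(\Lambda)<\infty$ for compact $\Lambda$. Replacing $H(z)$ by $c^2H(\psi^{-1}(z/c))$ shows that
\begin{equation}\label{scale}
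e(c\,\psi(\Lambda))=c^2e(\Lambda)
\end{equation}
for every symplectomorphism $\psi$ of $\R^4$ and every $c>0$.

\begin{defn}\label{int}
A torus $L\subset\R^4$ is {\em integrable} if $L=F^{-1}(0)$ for a smooth map $F=(F_1,F_2):\R^4\to\R^2$ such that $F_1$ and $F_2$ Poisson commute, $0$ is a regular value, and $F$ is constant outside a compact set.
\end{defn}

Such a torus is Lagrangian. We first bound the energy of the fibers near it.

\begin{prop}\label{energy}
For $F$ as in Definition \ref{int}, there is $r>0$ such that $e(F^{-1}(p))\ge r^2/2$ whenever $|p|\le r$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the $L^2$ norm on $\R/\Z$. Fix smooth functions $\rho,\chi\ge0$ on $\R/\Z$ of integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Put
\[
C:=\|\rho\|\max|dF|,\qquad \kappa:=1+C^2.
\]
By the implicit function theorem, there are $r>0$ and a smooth map $Z$ with $F(Z(q))=q$ for $|q|\le(1+\kappa)r$.

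Suppose that $|p|\le r$ and that $\phi_H$ displaces $\Lambda:=F^{-1}(p)$, where $H\in C_c^\infty(\R^4)$ and $h:=\max|H|<r^2/2$. Then $\Lambda$ lies in the support of $H$, so $p$ is not the value of $F$ at infinity. For $\tau\in\R^2$ and a smooth loop $u:\R/\Z\to\C^2$, define
\begin{align*}
K_{\tau,t}(z)&:=\rho(t)\,\tau\cdot(F(z)-p)+\chi(t)H(z),\\
A(u,\tau)&:=\int_0^1\Big(\tfrac12\langle-i\dot u,u\rangle-K_{\tau,t}(u)\Big)dt.
\end{align*}
The $L^2$ gradient of $A$ is the pair $(\xi,\nu)$, where
\[
\xi=-i\dot u-\nabla K_{\tau,t}(u),\qquad \nu=p-\int_0^1\rho\,F(u)\,dt.
\]

\medskip\noindent
{\em Step 1. There is $\delta>0$ such that $\|\xi\|+|\nu|\ge3\delta$ for all $(u,\tau)$.}

We have $\dot u=i\nabla K_{\tau,t}(u)+i\xi$. Since $F_1$ and $F_2$ commute, on $[0,\frac12]$ this gives $\frac{d}{dt}F(u)=dF(i\xi)$, whatever the value of $\tau$. Comparing $F(u(t))$ with its $\rho$-weighted mean $p-\nu$, we get
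\[
|F(u(t))-p|\le|\nu|+\max|dF|\,\|\xi\|\qquad(0\le t\le\tfrac12).
\]
On $[\frac12,1]$ we have $\dot u=\chi\, i\nabla H(u)+i\xi$, so Gronwall's inequality gives
\[
|u(1)-\phi_H(u(\tfrac12))|\le \exp(\max|d^2H|)\,\|\xi\|.
\]
Suppose that $\|\xi\|+|\nu|\to0$ along some sequence. By the first estimate, $u(0)=u(1)$ and $u(\frac12)$ stay bounded, and along a subsequence they converge to points $z,z'\in\Lambda$. By the second, $z=\phi_H(z')$. This is impossible, as $\phi_H$ displaces $\Lambda$.

\medskip
Now put $R:=r+r^2/\delta+1$. Let $V$ be the finite-dimensional space of loops $u=\sum_{|n|\le N}u_ne^{2\pi int}$, $u_n\in\C^2$, with the $L^2$ inner product. Let $P$ be the orthogonal projection onto $V$. The restriction $A_N$ of $A$ to $V\times\R^2$ has gradient $(P\xi,\nu)$.

\medskip\noindent
{\em Step 2. If $N$ is large, then $|\nabla A_N|\ge\delta$ wherever $|\tau|\le R$.}

Suppose that $|\nabla A_N(u,\tau)|<\delta$ and $|\tau|\le R$. Put $g(t):=\nabla K_{\tau,t}(u(t))$. As $dF$ and $dH$ have compact support, $|g|\le c$ and $|\dot g|\le c(1+|\dot u|)$ for a constant $c$ independent of $N$, $u$ and $\tau$. Since $-i\dot u\in V$, we have
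\[
-i\dot u=P\xi+Pg,\qquad \xi-P\xi=Pg-g.
\]
The first identity gives $\|\dot u\|\le\delta+c$. The second, with Parseval's formula, gives
\[
\|\xi-P\xi\|\le\frac{\|\dot g\|}{2\pi N}\le\frac{c(1+\delta+c)}{2\pi N}.
\]
Fix $N$ so large that the right side is at most $\delta$. Then $\|\xi\|+|\nu|<3\delta$, contrary to Step 1.

\medskip\noindent
{\em Step 3. The saddle shape of $A_N$ contradicts Step 2.}

The quadratic term of $A_N$ equals $\pi\sum n|u_n|^2$. Let $V^-\subset V$ consist of the loops with $u_n=0$ for $n\ge0$, and let $\Pi$ be the orthogonal projection of $V\times\R^2$ onto $W:=V^-\times\R^2$. On $\ker\Pi$ the quadratic term is nonnegative and $\tau=0$, so
\begin{equation}\label{ker}
A_N\ge-h\quad\text{on }\ker\Pi.
\end{equation}
Let $D\subset W$ be the closed ball of radius $r$ about $0$. Regarding points of $\C^2$ as constant loops, define
\[
j_0:D\to V\times\R^2,\qquad j_0(v,\tau):=\big(Z(p+\kappa\tau)+v,\ \tau\big).
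\]
Then $\Pi\circ j_0$ is the identity of $D$. The vector $F\big(Z(p+\kappa\tau)+v(t)\big)-p$ differs from $\kappa\tau$ by at most $\max|dF|\,|v(t)|$. Hence
\[
A_N(j_0(v,\tau))\le-\pi\|v\|^2-\kappa|\tau|^2+C|\tau|\,\|v\|+h\le h-\|v\|^2-|\tau|^2.
\]

For $0\le\ell\le\ell_0:=r^2/\delta$, let $j_\ell$ be $j_0$ followed by the time $\ell$ flow of $-\nabla A_N/|\nabla A_N|$. The trajectories have unit speed, so they remain in a compact subset of $\{|\tau|<R\}$. By Step 2 they exist up to time $\ell_0$, and
\[
A_N(j_\ell(x))\le h-|x|^2-\delta\ell\qquad(x\in D).
\]
If $x\in\partial D$ or $\ell=\ell_0$, the right side is at most $h-r^2<-h$, so $\Pi(j_\ell(x))\ne0$ by (\ref{ker}). Thus the inclusion $\partial D\to W\setminus\{0\}$ is homotopic to a map that extends to $D\to W\setminus\{0\}$. This would make the sphere $\partial D$ contractible, a contradiction.
\end{proof}

We call $\int_\eta\lambda$ the {\em period} of a class $\eta$ on a Lagrangian torus. Symplectomorphisms of $\R^4$ preserve periods, because closed 1-forms on $\R^4$ are exact. Dilation by $c$ multiplies periods by $c^2$. The torus is {\em monotone} if $\mu\neq0$ and the period class is a nonzero multiple of $\mu$. In that case the basis $\gamma,\sigma$ from the introduction has periods $(a,0)$ with $a\ne0$.

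\begin{prop}\label{twist}
If $L$ is a monotone integrable torus, then $\det:\cH_L\to\{\pm1\}$ is injective.
\end{prop}

\begin{proof}
The Liouville--Arnold theorem \cite[\S\S49--50]{A} gives coordinates $(\theta,I)\in\R^2/\Z^2\times B$ near $L$, where $B$ is a disc about $(a,0)$, with the following properties. We have $\omega=\sum dI_j\wedge d\theta_j$, the fibers of $F$ in this neighborhood are the tori $I=\text{const}$, their coordinate circles represent $\gamma,\sigma$, and $I$ is the pair of periods of these circles. Since $F$ is bounded away from $0$ outside the neighborhood, the tori with $I$ near $(a,0)$ are entire fibers of $F$.

A Lagrangian torus $L'$ that is $C^1$-close to $L$ is the graph of a closed 1-form. So it is given by $I=I_0+\nabla g(\theta)$, where $I_0$ is its pair of periods and $g$ is a function on $\R^2/\Z^2$. The Hamiltonian flow of $g(\theta)$, cut off near $\partial B$, carries $L'$ to $\{I=I_0\}$. Therefore
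\begin{equation}\label{near}
e(L')=e(\{I=I_0\}).
\end{equation}

Let $\phi$ be a symplectomorphism of $\R^4$ with $\phi(L)=L$ and $\det\phi_*=1$. Since it preserves periods, $\phi_*\sigma=\sigma$ and $\phi_*\gamma=\gamma-k\sigma$ for some $k\in\Z$. Suppose that $k\ne0$. After inverting $\phi$ if necessary, $k>0$.

For large $m$, let $L_m$ be the fiber with periods $(a,a/m)$. As $\phi_*(\gamma+k\sigma)=\gamma$, the torus $\phi(L_m)$ has periods $(a+ka/m,\,a/m)$. Its dilate
\[
\sqrt{\tfrac{m}{m+k}}\;\phi(L_m)
\]
has periods $(a,a/(m+k))$, which are those of $L_{m+k}$. These dilates converge to $L$ in the $C^1$ sense as $m\to\infty$. So (\ref{scale}) and (\ref{near}) give
\[
(m+k)\,e(L_{m+k})=m\,e(L_m)\qquad\text{for all large }m.
\]
Thus $m\,e(L_m)$ is a finite constant along an arithmetic progression, and along it $e(L_m)\to0$. But $L_m=F^{-1}(p_m)$ with $p_m\to0$, which contradicts Proposition \ref{energy}. Hence $k=0$ and $\phi_*$ is the identity.
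\end{proof}

\section{The two examples: Clifford and Chekanov tori}\label{examples}

\noindent{\bf A common description.}\
Let $(w_1,w_2)$ be unitary linear coordinates on $\C^2$, and let $\Gamma\subset\C\setminus\{0\}$ be a smooth simple closed curve. Following \cite{EP}, put
\[
L_\Gamma:=\{|w_1|=|w_2|,\ w_1w_2\in\Gamma\}.
\]
The map $(w_1w_2,\,w_1/|w_1|)$ identifies $L_\Gamma$ with the torus $\Gamma\times S^1$.

\begin{lem}\label{common}
The torus $L_\Gamma$ is integrable, and the swap $(w_1,w_2)\mapsto(w_2,w_1)$ induces an element of $\cH_{L_\Gamma}$.
\end{lem}

\begin{proof}
Choose a smooth function $G:\C\to\R$ that has $\Gamma$ as its regular zero set and tends to $+\infty$ at infinity. Put
\[
M:=|w_1|^2-|w_2|^2,\qquad S:=M^2+G(w_1w_2).
\]
Then $L_\Gamma=\{M=S=0\}$. The flow of $M$ rotates $w_1$ and $w_2$ by opposite angles, so it preserves $S$; that is, $M$ and $S$ commute. Also $S\to+\infty$ at infinity, because $|w|^4=M^2+4|w_1w_2|^2$.

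At a point of $L_\Gamma$, the variation $(e^tw_1,e^{-t}w_2)$ changes $M$ to first order. The variations $(cw_1,cw_2)$, with $c\in\C$ near $1$, keep $M=0$ and move $w_1w_2$ in every direction. So $dM$ and $dS$ are independent along $L_\Gamma$.

Take a smooth $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
F:=\beta(S)\,(M,S)+(1-\beta(S))\,(0,1).
\]
The components of $F$ are functions of $M$ and $S$, so they commute. We have $F=(M,S)$ where $S\le1$, $F_2\ge1$ elsewhere, and $F=(0,1)$ outside a compact set. Hence $L_\Gamma$ is integrable.

The swap preserves $L_\Gamma$. Like every unitary map, it is the time one map of a unitary flow, which has a quadratic Hamiltonian and preserves the balls about $0$. Cutting off this Hamiltonian outside such a ball containing $L_\Gamma$ proves the second claim.
\end{proof}

\noindent{\bf Clifford tori.}\
These are the tori $T_{b,b}:=\{|z_1|=|z_2|=b\}$.

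\begin{lem}\label{Cl}
We have $\cH_{T_{b,b}}\cong\Z_2$, $t(T_{b,b})=0$ and $s(T_{b,b})=2$.
\end{lem}

\begin{proof}
Here $T_{b,b}=L_\Gamma$, with $w=z$ and $\Gamma$ the circle of radius $b^2$ about $0$. The two factor circles $\gamma,\gamma'$ have period $\pi b^2$ and Maslov number $2$, so the torus is monotone. The swap exchanges them. By Lemma \ref{common} and Proposition \ref{twist}, this involution is the only nontrivial element of $\cH_{T_{b,b}}$. Its fixed classes are generated by $\gamma+\gamma'$, so $s(T_{b,b})=4/2=2$.
\end{proof}

\noindent{\bf Chekanov tori.}\
In complex notation, the torus $T'_{0,b}$ of \cite{C1,Y} is
\[
T'_{0,b}:=\{(\zeta\cos\theta,\zeta\sin\theta)\mid\zeta\in C_b,\ \theta\in\R/2\pi\Z\},
\]
where $C_b$ is the image of the circle $x^2+y^2=b^2$ under the area preserving embedding $(x,y)\mapsto e^x+ie^{-x}y$. Thus $C_b$ is a simple closed curve in the open right half-plane, enclosing area $\pi b^2$.

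\begin{lem}\label{Ch}
We have $\cH_{T'_{0,b}}\cong\Z_2$, $t(T'_{0,b})=0$ and $s(T'_{0,b})=1$.
\end{lem}

\begin{proof}
In the unitary coordinates $w_1=(z_1+iz_2)/\sqrt2$, $w_2=(z_1-iz_2)/\sqrt2$, the points of $T'_{0,b}$ are $(\zeta e^{i\theta},\zeta e^{-i\theta})/\sqrt2$. Squaring embeds the right half-plane in $\C\setminus\{0\}$. So $T'_{0,b}=L_\Gamma$ with $\Gamma=\{\zeta^2/2\mid\zeta\in C_b\}$, and $(\zeta,\theta)$ are coordinates on this torus.

Let $\gamma$ be the counterclockwise $\zeta$-circle and $\sigma$ the $\theta$-circle. The period of $\gamma$ is $\pi b^2$. The period of $\sigma$ is $0$, because it lies in the Lagrangian plane $\zeta\R^2$. The tangent frame $\dot\zeta(\cos\theta,\sin\theta)$, $\zeta(-\sin\theta,\cos\theta)$ has complex determinant $\zeta\dot\zeta$, and $\mu$ is twice the winding number of this determinant. Along $C_b$ the tangent $\dot\zeta$ winds once and $\zeta$ does not wind. Hence $\mu(\gamma)=2$ and $\mu(\sigma)=0$, and the torus is monotone.

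The swap acts by $(\zeta,\theta)\mapsto(\zeta,-\theta)$, so it fixes $\gamma$ and reverses $\sigma$. By Lemma \ref{common} and Proposition \ref{twist}, this involution is the only nontrivial element of $\cH_{T'_{0,b}}$. Its fixed classes are generated by $\gamma$, so $s(T'_{0,b})=1$.
\end{proof}

A Hamiltonian diffeomorphism carrying $L$ to $L'$ preserves Maslov classes and conjugates $\cH_L$ to $\cH_{L'}$, so $s(L)=s(L')$. With Lemmas \ref{Cl} and \ref{Ch}, this completes the proof of Theorem \ref{main}.

\bigskip
\noindent{\bf Closing discussion.}\
In Proposition \ref{twist}, $\phi$ was an arbitrary symplectomorphism of $\R^4$. So both monodromy groups stay the same if all symplectomorphisms are allowed, with no condition at infinity. The two tori entered the exclusion of twists only through their monotonicity and integrability. A positive answer to the following question would therefore extend our argument to the general bound $|\cH_L|\le2$ of \cite{ASW}.

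\begin{ques}
Is every monotone Lagrangian torus in $\R^4$ integrable in the sense of Definition \ref{int}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AF} P. Albers and U. Frauenfelder, {\em Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. 2 (2010), 77--98.

\bibitem{A} V. I. Arnold, {\em Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{ASW} M. Augustynowicz, J. Smith and J. Wornbard, {\em Homological Lagrangian monodromy for some monotone tori}, arXiv:2201.10507.

\bibitem{Bo} P. Bolle, {\em A contact condition for $p$-codimensional submanifolds of a symplectic manifold $(2\le p\le n)$}, Math. Z. 227 (1998), 211--230.

\bibitem{Br} J. Brendel, {\em Hamiltonian classification of toric fibres and symmetric probes}, arXiv:2302.00334.

\bibitem{C1} Yu. Chekanov, {\em Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. 223 (1996), 547--559.

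\bibitem{C2} Yu. Chekanov, {\em Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{CS} Yu. Chekanov and F. Schlenk, {\em Notes on monotone Lagrangian twist tori}, arXiv:1003.5960.

\bibitem{CF} K. Cieliebak and U. Frauenfelder, {\em A Floer homology for exact contact embeddings}, Pacific J. Math. 239 (2009), 251--316.

\bibitem{EP} Ya. Eliashberg and L. Polterovich, {\em The problem of Lagrangian knots in four-manifolds}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 313--327.

\bibitem{H} H. Hofer, {\em On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\bibitem{K} J. Kang, {\em Generalized Rabinowitz Floer homology and coisotropic intersections}, arXiv:1003.1009.

\bibitem{R1} P. H. Rabinowitz, {\em Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978), 157--184.

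\bibitem{R2} P. H. Rabinowitz, {\em Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{Y} M.-L. Yau, {\em Monodromy and isotopy of monotone Lagrangian tori}, arXiv:0807.3404.

\end{thebibliography}

\end{document}
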